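# Sharp regularity and the Dirichlet problem for nonlocal $k$-Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the regularity threshold for the nonlocal $k$-Hessian equations of order $2s$, including the fractional Monge–Ampère equation, for all $2\le k\le n$ and $0<s<1$. A viscosity solution with positive Hölder right-hand side is classical if it lies in $C^\gamma(\mathbb R^n)$ for some $\gamma>2s(1-1/k)$. At the endpoint there are singular solutions, even for $k=2$. We then obtain classical solutions of the Dirichlet problem in smooth uniformly convex domains. For $k=2$ and zero exterior data we obtain them in every bounded convex domain.

## 1. Introduction

Fix $2\le k\le n$ and $0<s<1$. Let $\Gamma$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$. Put $F=\sigma_k^{1/k}$ and $\mathcal A=\{DF(\zeta):\zeta\in\Gamma\}$. The nonlocal $k$-Hessian operator is
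$$\mathcal Fu=\inf_{A\in\mathcal A}L_Au,\qquad L_A=-\big(-\operatorname{tr}(AD^2)\big)^s .$$
Up to constant factors, this is the fractional Monge–Ampère operator of Caffarelli–Charro [CC] for $k=n$, and the operator of Charro–González–Soria-Carro [CGS] for $k=2$. It is degenerate because $\mathcal A$ is unbounded.

### Previous results

Caffarelli–Charro [CC] ($k=n$), Wu [W] ($k=2$) and Gan–Jiao [GJ] (all $k$) treat $s>1/2$. They show that $\mathcal F$ does not degenerate on functions with $\mathcal Fu\ge\eta_0>0$ that are globally Lipschitz and semiconcave. This gives classical solutions of a model problem in all of $\mathbb R^n$, where semiconcavity is inherited from the data.

For $k=2$, [CGS] covers all $s$ under a nonlocal semiconcavity hypothesis. All these theorems assume one-sided regularity of at least the full order $2s$ of the equation. The known interior semiconcavity estimates [CDV, RTW] require uniform ellipticity. Solvability in bounded domains is posed as an open problem in [CGS, §1.5], also for $k=n$. For the related fractional convex envelope, continuous viscosity solutions were constructed in [DQR].

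In the local theory, the Dirichlet problem was solved in [CNS]. For $k\ge3$ there are singular $C^{1,1-2/k}$ solutions (Pogorelov, Urbas [U1]). Solutions above this exponent are regular: see Urbas [U2] and, for Hölder right-hand sides, Lyu [L] and Jin–Liu–Zhang [JLZ]. For $k=2$ all solutions are regular (Li–Wu [LW], Chen–Zhou–Zhu [CZZ]).

### New results

Write $\delta u(x,h)=u(x+h)+u(x-h)-2u(x)$. For a matrix $M\ge0$ let $Q_M=e^{\operatorname{tr}(MD^2)}$, which is convolution with the centered Gaussian measure of covariance $2M$. Set
$$\gamma_*=2s\Big(1-\frac1k\Big),\qquad \mathcal A_N=\{A\in\mathcal A:N^{-1}I\le A\le N^{k-1}I\},\qquad \mathcal F_N=\inf_{A\in\mathcal A_N}L_A .$$

**Theorem 1 (regularity).** Let $\gamma_*<\gamma<2s$, $0\le\kappa<2s$, $0<\alpha\le1$ and $H\ge1$. Let $u\in C(\mathbb R^n)$, with $|u|\le H(1+|x|)^\kappa$, be a viscosity solution of $\mathcal Fu=f$ in $B_1$, where $f\ge1/H$ and $\|f\|_{C^{0,\alpha}(B_1)}\le H$. Assume
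$$\delta(Q_Mu)(x,h)\le H|h|^\gamma\qquad\text{for all }x\in B_1,\ h\in\mathbb R^n,\ M\ge0. \tag{H}$$
Then there are $N,C,\alpha'>0$, depending only on $n,k,s,\gamma,\kappa,\alpha,H$, such that
$$\|u\|_{C^{2s+\alpha'}(B_{1/2})}\le C,\qquad \mathcal Fu=\mathcal F_Nu=f\ \text{ pointwise in }B_{1/2}.$$

Condition (H) holds if $\delta u(x,h)\le H|h|^\gamma$ for all $x,h$. So every solution in $C^\gamma(\mathbb R^n)$ with $\gamma>\gamma_*$ is classical. The averaged form (H) also allows the boundary singularities of Dirichlet solutions.

**Theorem 2 (sharpness).** Write $x=(x',x'')\in\mathbb R^{k-1}\times\mathbb R^{n-k+1}$. There is a bounded viscosity solution $u\in C^{\gamma_*}(\mathbb R^n)$ of $\mathcal Fu=1$ in $B_1$ with $u\asymp|x'|^{\gamma_*}$ in $B_1$. (If $\gamma_*=1$, $C^{\gamma_*}$ means Lipschitz.)

Thus, unlike the local $2$-Hessian equation, the nonlocal one has singular solutions in every dimension.

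**Theorem 3 (Dirichlet problem).** Let $\Omega$ be a bounded convex domain and let $f>0$ on $\overline\Omega$. Assume one of the following.

* **(a)** $g=0$ and $f\in C^{0,\alpha}(\overline\Omega)$ for some $\alpha$ with $\gamma_*<\alpha\le1$.
* **(b)** $\partial\Omega$ is smooth with positive principal curvatures, $f\in C^2(\overline\Omega)$, and $g\in C_b^4(\mathbb R^n)$.

Then the problem $\mathcal Fu=f$ in $\Omega$, $u=g$ in $\mathbb R^n\setminus\Omega$, has a unique viscosity solution $u\in C(\mathbb R^n)$. It is classical: the conclusion of Theorem 1 holds near every point of $\Omega$. In case (b), moreover, $u\in C^s(\mathbb R^n)$.

Case (b) covers all $k$ and $s$. Case (a) covers $k=2$ for all $s$, and all $k$ for $s\le1/2$. The exponent $s$ in (b) is optimal, as $-(1-|x|^2)_+^s$ shows. We do not claim that the constants are uniform as $s\to1$.

To prove Theorem 1 we solve a truncated equation in which the long jumps act on $u$ and are treated as data. Its solution $w$ is regular enough to satisfy the inequalities for the omitted matrices too. The remaining jumps have a range $\ell$ that tends to zero exactly when $\gamma>\gamma_*$, and this gives $|u-w|\le Ce^{-c/\ell}$. The use of the Gaussian semigroup law to compare the operators $L_A$ comes from [CGS, §5].

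## 2. Preliminaries

Let $\mathcal Iv(x,y)=\int_0^\infty\delta v(x,ty)\,t^{-1-2s}dt$ and $d\nu=c_st^{-1-s}dt$. With suitable positive constants,
$$L_Av(x)=\int_0^\infty(Q_{tA}v-v)(x)\,d\nu=c_{n,s}\int_{\mathbb S^{n-1}}\mathcal Iv(x,A^{1/2}\theta)\,d\theta .$$
By Gårding's theory [G], $F$ is concave on $\Gamma$ and vanishes on $\partial\Gamma$, and $\operatorname{tr}(A\zeta)\ge F(\zeta)$ for $A\in\mathcal A$, $\zeta\in\overline\Gamma$. In particular $\|A\|\ge c$ on $\mathcal A$. Also, for $\zeta\ge0$,
$$\mathcal Iv(x,y)\ge\langle\zeta y,y\rangle^s\ \ \forall y\quad\Longrightarrow\quad L_Av(x)\ge c\,(\operatorname{tr}A\zeta)^s\ge c\,F(\zeta)^s. \tag{2.1}$$

### Viscosity solutions

A test function at $x$ is a continuous function on $\mathbb R^n$ that is $C^2$ near $x$ and grows at most like a power below $2s$. Touching is global. A continuous $u$ is a subsolution if $L_A\varphi(x)\ge f(x)$ for all $A\in\mathcal A$ whenever $\varphi$ touches $u$ from above at $x$. It is a supersolution if
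$$\inf_{A\in\mathcal A}\|A\|^{-s}\big(L_A\varphi(x)-f(x)\big)\le0 \tag{2.2}$$
whenever $\varphi$ touches $u$ from below at $x$.

This is equivalent to the definition in [CS, CC, CGS], which uses strict touching and no normalization. Indeed, strict touching leaves room to raise $\varphi$ on an annulus, which raises $L_A\varphi(x)$ by $c\|A\|^s$. Conversely, subtracting $\epsilon|\cdot-x|^2$ near $x$ costs at most $C\epsilon\|A\|^s$.

For a test function $\varphi$, the functions $\|A\|^{-s}L_A\varphi$ are equicontinuous near $x$. We use three standard facts. A superscript $\eta$ denotes mollification.

**(V1)** For fixed $A$ and continuous $v$, the inequality $L_Av\ge f$ holds in the viscosity sense if and only if it holds in distributions. This is the known statement for the fractional Laplacian (see [FR]) after a linear change of variables. Hence $L_Av^\eta\ge f^\eta$ pointwise, away from the boundary.

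**(V2)** Let $v$ be a bounded uniformly continuous subsolution with right side $f_1$, and let $u$ be a bounded supersolution with right side $f$. If a bounded test function $\varphi$ touches $v-u$ from above at $x$, then $\sup_A\|A\|^{-s}(L_A\varphi-f_1+f)(x)\ge0$.

To see this, add $\epsilon\min(|\cdot-x|^2,1)$ to $\varphi$. Up to a constant, $v^\eta-\varphi$ then touches $u$ from below at points tending to $x$. Apply (2.2), (V1) and equicontinuity.

**(V3)** (Perron.) If a bounded supremum $u$ of bounded continuous subsolutions is continuous, it is a subsolution. If (2.2) fails at $x$, then $\max\{u,\varphi-\epsilon\min(|\cdot-x|^2,1)+\epsilon'\}$, with $\epsilon'\ll\epsilon\ll1$, is a larger subsolution. It differs from $u$ only slightly and only near $x$.

### Two lemmas

**Lemma 4 (truncation).** There are $C_0,N_0$, depending on $n,k$, with the following property. For $N\ge N_0$ and $A\in\mathcal A\setminus\mathcal A_N$ there is $\theta\in(0,\frac12]$ such that
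$$A'=\theta A+aI\in\mathcal A_N,\qquad a=C_0/N .$$

*Proof.* Let $\Sigma=\{\zeta\in\Gamma:F(\zeta)=1\}$. We first show that for $\zeta\in\Sigma$,
$$(k\operatorname{tr}\zeta)^{-1}I\le DF(\zeta)\le C(\operatorname{tr}\zeta)^{k-1}I. \tag{2.3}$$
The upper bound holds because $\sigma_2>0$ gives $|\zeta|\le\operatorname{tr}\zeta$. For a unit vector $e$, the function $t\mapsto\sigma_k(\zeta-te\otimes e)$ is affine and vanishes at some $t\in(0,\operatorname{tr}\zeta]$. This gives the lower bound.

Write $A=DF(\zeta)$ with $\zeta\in\Sigma$, and put
$$\theta=\max_{\xi\in\Sigma}\frac{1-a\operatorname{tr}\xi}{\operatorname{tr}(A\xi)} .$$
For small $a$ the maximum is positive. It is attained at some $\zeta'$ with $\operatorname{tr}\zeta'\le1/a$, since that part of $\Sigma$ is compact. Then $\operatorname{tr}(A'\xi)\ge F(\xi)$ on $\Gamma$, with equality at $\zeta'$. Hence $A'=DF(\zeta')$ and $aI\le A'\le Ca^{1-k}I$. So $A'\in\mathcal A_N$ if $C_0$ is large.

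Suppose $\theta>1/2$. Then $A\le2A'$ and $\operatorname{tr}(A\zeta')<2$. By hyperbolicity [G] (compare [JLZ, Lemma 2.1]), $\sigma_k(\zeta'+t\zeta)=\prod_{i=1}^k(t+\lambda_i)$ with $\lambda_i>0$, and $\zeta'-(\min\lambda_i)\zeta\in\overline\Gamma$. Here $\prod\lambda_i=1$ and $\sum\lambda_i=k\operatorname{tr}(A\zeta')<2k$. So $\min\lambda_i\ge(2k)^{1-k}$ and $\operatorname{tr}\zeta\le(2k)^{k-1}/a$. By (2.3), $A\in\mathcal A_N$ if $C_0$ is large, a contradiction. ∎

**Lemma 5 (one-sided smoothing).** Let $v$ be bounded and continuous, with $\delta v(x,h)\le m(1+|h|^2/r^2)$ for all $x,h$. If $M\ge r^2I$, then $\delta(Q_Mv)(x,h)\le Cm|h|^2/r^2$.

*Proof.* This is a Hyers–Ulam argument. For a unit vector $e$, the function $\phi(t)=v(x+te)-mt^2/(2r^2)$ satisfies $\delta\phi\le m$. Every chord of $\phi$ exceeds $\phi$ by at most $m$: take the second difference at the point of largest excess, with step equal to the distance to the nearer endpoint. So $\phi$ is within $m$ of its concave envelope.

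Thus $v(x+te)$ is the sum of a function with second derivative at most $m/r^2$ and a function bounded by $m$. It follows that $\partial_{ee}Q_{r^2e\otimes e}v\le Cm/r^2$. Now apply $Q_{M-r^2e\otimes e}$. ∎

## 3. Proof of Theorem 1

Decrease $\alpha$ so that $\beta:=2s+\alpha<2$, and extend $f$ to $\mathbb R^n$ with the same bounds. We will fix $\Lambda\ge1$ large and then take $\rho>0$ small. Define $N,T,\mu,\ell$ by
$$N^s=\Lambda\rho^{\gamma-2s},\qquad T=N\rho^2,\qquad \mu=\nu(T,\infty),\qquad \ell^2=TN^{k-1}.$$
Then
$$T^s=\Lambda\rho^\gamma,\qquad \ell^2=\Lambda^{k/s}\rho^{k(\gamma-\gamma_*)/s},\qquad \rho^2I\le TA\le\ell^2I\quad(A\in\mathcal A_N).$$
Since $\gamma>\gamma_*$, the range $\ell$ tends to zero like a power of $\rho$. We take $\rho$ so small that $\ell$ is small, $N\ge N_0$ and $\Lambda\rho^\alpha\le1$. In Steps 1–4, constants are independent of $\Lambda$ and $\rho$.

### Step 1. The long jumps

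For $A\in\mathcal A_N$ write
$$P_Au:=\mu^{-1}\int_T^\infty Q_{tA}u\,d\nu=Q_{\rho^2I}b_A,\qquad b_A=\mu^{-1}\int_T^\infty Q_{tA-\rho^2I}u\,d\nu .$$
Since $\|tA\|\le t/T$ and $\kappa<2s$, we have $|b_A|\le C(1+|x|)^\kappa$. By (H), $\delta b_A(x,h)\le H|h|^\gamma$ for $x\in B_1$.

Let $|b_A|\le C_1$ on $B_1$. Choose a smooth $\chi\ge0$ that vanishes on $B_{5/6}$ and equals $2C_1$ outside $B_{9/10}$. Put $\tilde b_A=\min(b_A+\chi,C_1)$ in $B_1$ and $\tilde b_A=C_1$ elsewhere. This function is bounded, and $\delta\tilde b_A\le C|h|^\gamma$ everywhere.

The functions $p_A=Q_{\rho^2I}\tilde b_A$ are uniformly bounded, and equi-Lipschitz for fixed $\rho$. Lemma 5 and Gaussian decay give
$$\delta p_A\le C\min(|h|^\gamma,\rho^{\gamma-2}|h|^2)\ \text{ in }\mathbb R^n,\qquad |p_A-P_Au|\le Ce^{-c/\rho^2}\ \text{ in }B_{4/5}. \tag{3.1}$$

### Step 2. The auxiliary function

For $0<\epsilon<T$, the contraction principle gives a bounded continuous $w_\epsilon$ on $\mathbb R^n$ with
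$$\nu(\epsilon,\infty)\,w_\epsilon=\inf_{A\in\mathcal A_N}\Big\{\int_\epsilon^TQ_{tA}w_\epsilon\,d\nu+\mu p_A\Big\}-f. \tag{3.2}$$
Taking suprema in (3.2) and in its first differences shows that $|w_\epsilon|\le C$ and that the $w_\epsilon$ are equicontinuous. Let $w$ be a locally uniform limit along a sequence $\epsilon\to0$. We claim
$$\delta w(x,h)\le C\rho^{\gamma-\beta}|h|^\beta\qquad\text{for all }x,h. \tag{3.3}$$

Put $S(h)=\sup_x\delta w_\epsilon(x,h)$ and $m(r)=\sup_hS(h)/(1+|h|^2/r^2)$. The second difference of an infimum is at most the supremum of the second differences. So (3.2) gives
$$\nu(\epsilon,\infty)S(h)\le\int_\epsilon^T\sup_{A,x}\delta(Q_{tA}w_\epsilon)(x,h)\,d\nu+\mu\sup_{A,x}\delta p_A(x,h)+C|h|^\alpha .$$
First bound the integrand by $S(h)$. Since $\mu^{-1}\le C\rho^{\gamma-\alpha}$, we get $S(h)\le C|h|^\gamma+C\rho^{\gamma-\alpha}|h|^\alpha$. This proves (3.3) for $|h|\ge\rho$, and shows $m(\rho)\le C\rho^\gamma$.

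Next let $\sqrt{\epsilon/N}\le r\le\rho$. Bound the integrand by $S(h)$ for $t<Nr^2$ and by Lemma 5 for $t\ge Nr^2$. Dividing by $\nu(Nr^2,\infty)$ gives
$$S(h)\le Cm(r)|h|^2/r^2+C\rho^{\gamma-2}|h|^2+CN^sr^{2s}|h|^\alpha .$$
Since $N^s\le\rho^{\gamma-\beta}$, it follows that for $0<\lambda<1$,
$$m(\lambda r)\le C\lambda^2m(r)+C\rho^{\gamma-\beta}r^\beta .$$
Choose $\lambda$ with $C\lambda^2\le\lambda^\beta/2$ and iterate. As $m$ is nondecreasing, $m(r)\le C\rho^{\gamma-\beta}r^\beta$ on the stated range. Since $S(h)\le2m(|h|)$, letting $\epsilon\to0$ proves (3.3).

### Step 3. We have $u\le w+Ce^{-c/\ell}$ in $B_{5/8}$

Fix $x_0\in B_{5/8}$. With $b=c_1/\ell$, put
$$\Psi(x)=C_2e^{-b/(16\sqrt n)}\sum_i\cosh\big(b(x-x_0)_i\big).$$
Then $\Psi(x_0)\le Ce^{-c/\ell}$. For $C_2$ large, $\Psi$ dominates $C(1+|x|)^\kappa$ outside $B_{1/8}(x_0)$. So the positive maxima considered below are attained in that ball, which lies in $B_{3/4}$. Since $Q_Me^{\pm bx_i}=e^{b^2M_{ii}}e^{\pm bx_i}$, we have $Q_M\Psi\ge\Psi$, and for $c_1$ small
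$$\int_0^{T'}(Q_{tA}\Psi-\Psi)\,d\nu\le\nu(T',\infty)\Psi\qquad\text{whenever }T'A\le\ell^2I. \tag{3.4}$$

At a positive maximum of $u^\eta-w_\epsilon-\Psi$, choose $A$ within $\epsilon$ of the infimum in (3.2). By (V1) and (3.4), as $\epsilon\to0$,
$$0\ge\int_\epsilon^T(Q_{tA}-1)(u^\eta-w_\epsilon-\Psi)\,d\nu\ge f^\eta-f+\mu(u^\eta-w_\epsilon-\Psi)-\mu(P_Au^\eta-p_A)-o(1).$$
Let $\epsilon\to0$, then $\eta\to0$, and use (3.1). This gives $u-w-\Psi\le Ce^{-c/\rho^2}$. Evaluate at $x_0$.

### Step 4. We have $w\le u+Ce^{-c/\ell}$ in $B_{5/8}$

Put $W=w^\eta-C_3e^{-c/\rho^2}$ and
$$D(A,T')=\int_0^{T'}(Q_{tA}W-W)\,d\nu+\int_{T'}^\infty(Q_{tA}u-W)\,d\nu .$$
For each $A\in\mathcal A_N$, (3.2) gives a linear inequality. Mollify it and let $\epsilon\to0$. By (3.1), for $C_3$ large and all small $\eta$,
$$D(A,T)\ge f\quad\text{in }B_{3/4}\qquad(A\in\mathcal A_N).$$

Now let $A\notin\mathcal A_N$, and take $A'=\theta A+aI$ from Lemma 4. We have $Q_{tA'}-Q_{t\theta A}=(Q_{taI}-1)Q_{t\theta A}$, and $Q_{taI}-1$ is an average of second differences. By (3.3), (H) and $aT=C_0\rho^2$,
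$$D(A',T)-D(\theta A,T)\le C\rho^{\gamma-\beta}\int_0^T(ta)^{\beta/2}d\nu+C\int_T^\infty(ta)^{\gamma/2}d\nu\le C_4\rho^\gamma T^{-s}=\frac{C_4}{\Lambda}. \tag{3.5}$$
**Fix $\Lambda$** so that $C_4/\Lambda\le c_2:=(1-2^{-s})/(4H)$. By scaling,
$$\theta^sD(A,\theta T)=D(\theta A,T)\ge f-c_2\ge\theta^sf .$$
Also $\theta TA\le TA'\le\ell^2I$. Hence for **every** $A\in\mathcal A$ there is $T_A>0$ with $T_AA\le\ell^2I$ and $D(A,T_A)\ge f$ in $B_{3/4}$. Put $\mu_A=\nu(T_A,\infty)$, so that $\mu_A\ge c\|A\|^s$.

Suppose $W-\Psi-u$ has a positive maximum $z_0$ at $x_1$. Then $\varphi=W-\Psi-z_0\le u$, with equality at $x_1$. Interpolating between $\varphi$ and $u$ in a small ball gives a test function $\tilde\varphi$ with $\varphi\le\tilde\varphi\le u\le\tilde\varphi+z_0/2$. Use $\tilde\varphi\ge\varphi$ for $t<T_A$ and $\tilde\varphi\ge u-z_0/2$ for $t>T_A$. With (3.4) we get, at $x_1$,
$$L_A\tilde\varphi\ge D(A,T_A)+\mu_A\Big(W-u-\Psi-\frac{z_0}2\Big)\ge f+cz_0\|A\|^s .$$
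This contradicts (2.2). So $W\le u+\Psi$. Evaluate at $x_0$ and let $\eta\to0$.

### Step 5. Uniform ellipticity

By Steps 2–4, for $x\in B_{1/2}$, $|h|<1/8$ and all small $\rho$,
$$\delta u(x,h)\le C\rho^{\gamma-\beta}|h|^\beta+Ce^{-c/\ell}.$$
Fix $\beta'\in(2s,\beta)$. For small $|h|$, take $\rho$ to be a small positive power of $|h|$. For the other $h$, use (H) with $M=0$. This gives
$$\delta u(x,h)\le C\min(|h|^{\beta'},|h|^\gamma)\qquad(x\in B_{1/2},\ h\in\mathbb R^n). \tag{3.6}$$
By (V1) and Fatou's lemma, $L_Au(x)$ converges absolutely and $L_Au(x)\ge f(x)$, for all $x\in B_{1/4}$ and $A\in\mathcal A$.

Let $x\in B_{1/4}$ and $A\notin\mathcal A_N$. For $t\le T$ we have $\|t\theta A\|\le\ell^2t/T$. So (3.6) and Gaussian decay give
$$Q_{t\theta A}(Q_{taI}u-u)(x)\le C(ta)^{\beta'/2}+Ce^{-cT/(t\ell^2)} .$$
Treating $t>T$ as in (3.5), we obtain
$$L_{A'}u(x)-\theta^sL_Au(x)\le c_2+CT^{-s}\big(\rho^{\beta'}+e^{-c/\ell^2}\big).$$
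**Fix $\rho$**, and hence $N$, so that the right side is at most $2c_2$. Then $\theta^s(L_Au-f)(x)\ge2c_2$, and so
$$\|A\|^{-s}(L_Au-f)(x)\ge2c_2N^{-s(k-1)}\qquad(A\notin\mathcal A_N). \tag{3.7}$$

Suppose $\varphi$ touches $u$ from below at $x$. Interpolate between $\varphi$ and $u$ in balls shrinking to $x$. Since $-C|h|^2\le\delta u(x,h)\le C|h|^{\beta'}$ for small $h$, (2.2) passes to the limit and gives $\inf_A\|A\|^{-s}(L_Au-f)(x)\le0$. By (3.7), $\mathcal F_N\varphi(x)\le\mathcal F_Nu(x)\le f(x)$. Thus $\mathcal F_Nu=f$ in $B_{1/4}$ in the viscosity sense.

We conclude with Serra's form of the nonlocal Evans–Krylov theorem [S, Theorem 1.3(b)]. It concerns equations $\inf_a(L_av+c_a(x))=0$ in a ball, where the kernels are comparable to $|y|^{-n-2s}$ with scale-invariant Hölder bounds, and the $c_a$ are uniformly Hölder. It states that a bounded continuous viscosity solution is $C^{2s+\alpha'}$ in the interior for some $\alpha'>0$, with an estimate.

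Apply it to $\chi u$, where $\chi$ is a smooth cutoff equal to $1$ on $B_1$, with $c_A=L_A((1-\chi)u)-f$ for $A\in\mathcal A_N$. This proves the theorem in $B_{1/8}$. Scaling and covering give $B_{1/2}$. ∎

## 4. Proof of Theorem 2

In this section $\gamma=\gamma_*$. Note that $\max(0,2s-1)<\gamma<2s$.

**A singular subsolution.** We adapt the ansatz of Pogorelov and Urbas. Let $v_1=|x'|^\gamma$. In one dimension, $-(-\Delta)^s|t|^\gamma=c|t|^{\gamma-2s}$ with $c>0$ in this range of $\gamma$. The function $v_1$ is a constant times the average of $|x'\cdot\theta|^\gamma$ over $\theta\in\mathbb S^{k-2}$, and $-1<\gamma-2s<0$. So Fubini's theorem gives
$$\mathcal Iv_1(x,e)\ge c|e'|^{2s}|x'|^{\gamma-2s}\qquad(x'\ne0,\ |e|=1).$$
Choose $0\le\xi\in C_c^\infty$ with $\xi=1$ on $B_2$ and $\xi\ge K_0$ on $B_4\setminus B_3$. Then
$$\mathcal I(\xi v_1)=\xi\,\mathcal Iv_1+R,\qquad R(x,e)=\mathrm{P.V.}\!\int_{\mathbb R}v_1(x+te)\frac{\xi(x+te)-\xi(x)}{|t|^{1+2s}}dt .$$
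We have $R\ge0$ where $\xi(x)=0$. On $\operatorname{supp}\xi$, $R$ is bounded because $1+\min(\gamma,1)>2s$. For $x\in B_1$ we have $R\ge(cK_0-C)(|x'|+|e'|)^\gamma$.

Fix $K_0$ large. In $B_1\setminus\{x'=0\}$ we then get $\mathcal I(\xi v_1)(x,y)\ge c\langle\zeta y,y\rangle^s$, where
$$\zeta=\operatorname{diag}\big(|x'|^{\gamma/s-2}I_{k-1},\ |x'|^{\gamma/s}I_{n-k+1}\big),\qquad \sigma_k(\zeta)\ge|x'|^{k\gamma/s-2(k-1)}=1 .$$
By (2.1), a large multiple $\underline u$ of $\xi v_1$ satisfies, for all $A\in\mathcal A$,
$$L_A\underline u\ge1\ \text{ in }B_1,\qquad L_A\underline u\ge-C\|A\|^s\ \text{ in }\mathbb R^n .$$
These inequalities also hold on $\{x'=0\}$ in the viscosity sense. Such points are global minima of $\underline u$, and those in $B_1$ admit no upper test function.

**An obstacle problem.** Let $\overline u=K\min(|x'|^\gamma,1)$, with $K$ so large that $\overline u\ge\underline u$. Let $v_0\ge0$ be smooth, zero on $B_1$, and equal to a large constant outside $B_2$. Then $L_Av_0\ge1+\|A\|^s$ in $B_1$. Choose a smooth $\lambda\ge0$, zero on $B_{1/2}$ and constant outside $B_{3/4}$, with the constant so large that in all of $\mathbb R^n$
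$$L_A\underline u\ge1-\lambda\|A\|^s,\qquad L_Av_0\ge1+(1-\lambda)\|A\|^s .$$
Let $\mathcal S$ consist of the bounded continuous $v\le\overline u$ with $L_Av\ge1-\lambda\|A\|^s$ in $\mathbb R^n$ for all $A\in\mathcal A$. Put $u=\sup\mathcal S$. Then $\underline u\le u\le\overline u$.

For $v\in\mathcal S$ and small $h$, both of the following functions belong to $\mathcal S$:
$$(1-C|h|)\,v(\cdot+h)+C|h|v_0-C'|h|^{\min(\gamma,1)},$$
$$(1-C|h|^2)\,\tfrac12\big(v(\cdot+h)+v(\cdot-h)\big)+C|h|^2v_0-C'|h|^\gamma .$$
Indeed, the term with $v_0$ absorbs the first or second difference of $\lambda$, and the constant absorbs that of $\overline u$. The first function shows that $u\in C^{0,\min(\gamma,1)}(\mathbb R^n)$, so $u\in\mathcal S$. The second, with $v=u$, shows that $\delta u\le C|h|^\gamma$.

Suppose $\gamma>1$, and let $\tau\le1$. Lemma 5 gives $L_IQ_{\tau I}u\le C\tau^{\gamma/2-s}$. Also $L_Iu\ge-C$, because $\mathcal A$ contains a multiple of $I$. The kernel of $D^2(-\Delta)^{-s}Q_{\tau I}$ has $L^1$ norm $C\tau^{s-1}$. Hence $\|D^2Q_{2\tau I}u\|_\infty\le C\tau^{\gamma/2-1}$, which is the heat semigroup characterization of $C^{1,\gamma-1}$.

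It remains to check (2.2) in $B_{1/2}$. Where $u<\overline u$, it follows from (V3). If $u(x)=\overline u(x)$, a lower test function $\varphi$ also touches $\overline u$ from below. So $\mathcal I\varphi(x,y)\le0$ whenever $y'=0$. Let $A_\epsilon=DF(\operatorname{diag}(I_{k-1},\epsilon I_{n-k+1}))$. As $\epsilon\to0$, the matrices $A_\epsilon/\|A_\epsilon\|$ converge to the projection onto the $x''$ variables, and (2.2) follows.

The function $2^{2s}u(x/2)$ has the required properties. ∎

## 5. Proof of Theorem 3

Write $d=\operatorname{dist}(\cdot,\partial\Omega)$. We use Dyda's formula [D, Theorem 1]: for $p>s-1$ and $|t|<1$,
$$(-\Delta)^s(1-t^2)_+^p=c_{p,s}\;{}_2F_1\big(s+\tfrac12,\,s-p;\,\tfrac12;\,t^2\big),\qquad c_{p,s}>0. \tag{5.1}$$
For $s-1<p<s$ the series has positive coefficients, comparable to $(1+j)^{2s-p-1}$. Its sum is therefore comparable to $(1-t^2)^{p-2s}$. For $p=s$ it is constant. Hence, if $q$ is a quadratic polynomial with $D^2q=-2\zeta<0$,
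$$\mathcal I(q_+^s)(x,y)=-c\langle\zeta y,y\rangle^s\qquad\text{where }q(x)>0. \tag{5.2}$$

### 5.1. The viscosity solution

*Uniqueness.* Take such a $q$ that is positive on $\overline\Omega$. If two solutions have $\sup(u_1-u_2)>0$, then for small $\epsilon$ the function $u_1-u_2-\epsilon q_+^s$ attains its maximum in $\Omega$. This contradicts (V2) and (5.2).

For existence, let $\mathcal S$ be the set of bounded continuous subsolutions in $\Omega$ that are at most $g$ outside $\Omega$. Put $u=\sup\mathcal S$. By (V3), it suffices to show that $u$ is bounded, continuous, and equal to $g$ outside $\Omega$.

*Case (a).* Members of $\mathcal S$ are nonpositive by the maximum principle. They can be raised outside $\overline\Omega$, so $u=0$ there.

Put a boundary point at the origin, with $\Omega\subset\{0<x_n<R,\ |\hat x|<R\}$, where $\hat x=(x_1,\dots,x_{n-1})$. The polynomial $q=(x_n+\epsilon)(2R-x_n)-\epsilon|\hat x|^2/R$ is positive in $\Omega$. By (5.2) and (2.1), $-C\epsilon^{-s(1-1/k)}q_+^s\in\mathcal S$. This function is at least $-C\epsilon^{s/k}$ where $x_n\le\epsilon$. Hence $u\ge-Cd^{s/k}$ on $\overline\Omega$.

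For $v\in\mathcal S$, $z\in\overline\Omega$ and $\frac12\le\lambda\le1$, the function $(1+C(1-\lambda)^\alpha)\,v(z+\lambda(\cdot-z))$ lies in $\mathcal S$. Taking $z=x+d(x)h/|h|$ and $1-\lambda=|h|/d(x)$ gives
$$u(x+h)-u(x)\le C\min\big(1,|h|/d(x)\big)^\alpha\qquad(x\in\Omega). \tag{5.3}$$
(For $|h|>d(x)/2$ this is trivial.) So $u$ is continuous.

*Case (b).* Choose $\psi\in C^\infty(\overline\Omega)$ with $\psi\asymp d$ and $D^2\psi\le-2c_0I$, and extend it by zero. For $x\in\Omega$, $\psi$ lies below the positive part of $\psi(x)+\nabla\psi(x)\cdot(y-x)-c_0|y-x|^2$. By (5.2), $L_A\psi^s\le-c\|A\|^s$ in $\Omega$. Hence $\underline u=g-C\psi^s\in\mathcal S$, and $v\le g+C\psi^s$ for all $v\in\mathcal S$.

We use Walsh's translation argument. For $v\in\mathcal S$ and $0<|h|\le1$, the function $v(\cdot+h)-C|h|\psi^s-C'|h|^s$ is a subsolution in $\Omega\cap\{d>|h|\}$. It lies below $\underline u$ outside $\Omega\cap\{d>2|h|\}$. So its maximum with $\underline u$ is in $\mathcal S$. Thus $u\in C^s(\mathbb R^n)$ and $|u-g|\le C\psi^s$.

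### 5.2. Reduction to a boundary estimate

In case (b), define for $x\in\Omega$ the quadratic form
$$G_x(h)=-\psi_{hh}(x)+\frac{\psi_h(x)^2}{2\psi(x)},$$
where subscripts on $\psi$ are directional derivatives. It satisfies $c|h|^2\le G_x(h)\le C|h|^2/\psi(x)$.

**Proposition 6.** In case (b), for every $\gamma\in(0,2s)$,
$$\delta(u-g)(x,h)\le C\,G_x(h)^{\gamma/2}\qquad(x\in\Omega,\ h\in\mathbb R^n).$$

Assume this for now. We claim that in both cases there are $\gamma\in(\gamma_*,2s)$ and $a\in(0,1)$ with
$$\delta u(z,h)\le C|h|^\gamma\big(1+d(z)^{-a}\big)\qquad(z,h\in\mathbb R^n). \tag{5.4}$$
In case (a), take $a=\gamma<\alpha$. Use (5.3) in $\Omega$ and $\delta u\le0$ outside. In case (b), take $a=\gamma/2$ and use Proposition 6 in $\Omega$. For $z\notin\Omega$, $\delta(u-g)(z,h)$ is at most $C|h|^s$ and vanishes unless $d(z)<|h|$. It is therefore at most $C|h|^\gamma d(z)^{s-\gamma}$, and $0<\gamma-s<\gamma/2$.

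If the ray $x+ty$ from $x\in\Omega$ leaves $\Omega$ at $t=t_+$, convexity gives $d(x+ty)\ge d(x)|1-t/t_+|$ for all $t\ge0$. So the averages of $d^{-a}$ over initial segments of the ray are at most $Cd(x)^{-a}$. In polar coordinates this gives $Q_M(d^{-a})(x)\le Cd(x)^{-a}$, uniformly in $M\ge0$.

Thus (5.4) implies (H) on every ball compactly contained in $\Omega$, and Theorem 1 completes the proof of Theorem 3.

It remains to prove Proposition 6. The idea of transporting the increment $h$ so that it becomes tangent to the boundary comes from Krylov's quasi-derivatives [K].

### 5.3. Estimates on a chord

Put $|h|_x=\inf\{\varepsilon>0:x\pm h/\varepsilon\in\Omega\}$. Concavity gives $|\psi_h(x)|\le\psi(x)|h|_x$ and $\psi(x\pm h)\le\psi(x)(1+|h|_x)$.

Fix $x\in\Omega$ and a unit vector $e$. Let $J=(t_-,t_+)$ be the set of $t$ with $x+te\in\Omega$. Put
$$L=t_+-t_-,\qquad r=\min|t_\pm|=1/|e|_x,\qquad P(t)=\frac{(t-t_-)(t_+-t)}{|t_-t_+|},\qquad \omega(t)=\Big(1+\frac{|t|}r\Big)^s .$$
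Write $\psi(t)=\psi(x+te)$. Since $\psi''\asymp-1$ and $|\psi'''|\le C$, on $J$ we have
$$\psi(t)=\psi(0)P(t)e^{O(|t|)},\qquad \psi(0)\asymp rL,\qquad \psi+\psi'^2\asymp L^2,\qquad |t|\le Cr^s\omega(t). \tag{5.5}$$
In particular $r^2\le C\psi(x)$ and $G_x(h)\asymp\psi(x)|h|_x^2$. Functions $\Theta$ on $J$ are extended by zero, and we write $\mathcal I\Theta=\int_0^\infty\delta\Theta(0,t)\,t^{-1-2s}dt$.

**Lemma 7.** Let $-1<p<s$, $0<\tau\le\frac12$ and $\epsilon>0$. Suppose $\Theta(0)=1$ and
$$\delta\Theta(0,t)\le Ct^2/r^2\ \text{ for }|t|\le\tau r,\qquad \Theta\le P^p(1+\epsilon\omega)\ \text{ for }t\in J,\ |t|\ge\tau r.$$
Then $\mathcal I\Theta\le C_{\tau,\epsilon}r^{-2s}$. If $p>s-1$, $\tau$ is small, and $\epsilon$ is small depending on $\tau$, then $\mathcal I\Theta\le-cr^{-2s}$.

*Proof.* We have $P\asymp\operatorname{dist}(t,\partial J)/r$. Since $p>-1$ and $p+s<2s$, it follows that
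$$\int_{J\cap\{|t|\ge\tau r\}}P^p\omega\,|t|^{-1-2s}dt\le C_\tau r^{-2s}.$$
This proves the first claim. It also gives $\mathcal I\Theta\le\mathcal I(P^p)+(C\tau^{2-2s}+C_\tau\epsilon)r^{-2s}$. For $p>s-1$, (5.1) and scaling give $\mathcal I(P^p)\le-cr^{-2s}$. ∎

Fix $h\ne0$ and put $\varepsilon=|h|_x$. We use two transports $V(t)=h+b(t)e$.

**Translation: $b=0$.** Let $U(t)=\psi(t)G_{x+te}(h)=-\psi\psi_{hh}+\psi_h^2/2$, and let $\chi=|h|/G_x(h)^{1/2}$. Then $cr\le\chi\le C$. For $|t|\le r/2$ we have $r|h|\le C\sqrt U$, and differentiation gives
$$|\psi^{(j)}|\le C\psi/r^j,\qquad |U^{(j)}|\le CU/r^j\qquad(j=1,2). \tag{5.6}$$
On $J$ we have $t^2+\psi(t)\le C\psi(0)(1+|t|/r)$. Therefore
$$\sqrt{U(t)}\le\sqrt{U(0)}+C|h|\big(|t|+\sqrt{\psi(t)}\big)\le\sqrt{U(0)}\Big(1+C\chi\sqrt{1+|t|/r}\Big).$$
Since $\gamma<2s$, this implies
$$(U(t)/U(0))^{\gamma/2}\le1+C\chi^{\gamma/2}\omega(t). \tag{5.7}$$

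**The minimizing transport.** The minimum $Y(t)=\min_bG_{x+te}(h+be)$ is attained at
$$b_*(t)=-\frac{\psi_h\psi_e-2\psi\psi_{he}}{\psi_e^2-2\psi\psi_{ee}} .$$
We claim that $|Y'|\le CY$. Let $y(t)=h-(\psi_{he}/\psi_{ee})e$, so that $\psi_{ye}=0$. Then
$$Y=-\psi_{yy}+\psi_y^2/E,\qquad E=2\psi-\psi_e^2/\psi_{ee}.$$
Differentiating $\psi_{ye}=0$ shows that $y'$ is a multiple of $e$ of size $O(|y|)$. Hence $(\psi_{yy})'=O(|y|^2)$ and $(\psi_y)'=O(\sqrt E\,|y|)$. Also $E'=\psi_e^2\psi_{eee}/\psi_{ee}^2=O(E)$. The claim follows.

Let $0\le\xi\le1$ be smooth, zero on $[-\frac12,\frac12]$ and one outside $(-1,1)$. Set $b(t)=\xi(t/(\tau r))\,b_*(t)$ on $\overline J$, and extend $b$ continuously by constants. Convexity of $G$ and the claim give
$$G_{x+te}(V)\le G_{x+te}(h)\ \text{ on }J,\qquad G_{x+te}(V)\le e^{C|t|}G_x(h)\ \text{ for }t\in J,\ |t|\ge\tau r. \tag{5.8}$$

We need two further properties. First, $V(t_\pm)$ is tangent to $\partial\Omega$ at $x+t_\pm e$. By convexity,
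$$x+te\pm V(t)\notin\Omega\qquad(t\notin J). \tag{5.9}$$
Second, $|h|\le C\varepsilon L$, and $|\psi_h|\le C\varepsilon L^2$ on $J$. So the numerator of $b_*$ and its derivative are $O(\varepsilon L^2)$. The denominator is comparable to $L^2$ and has derivative $-2\psi\psi_{eee}=O(L^2)$. Thus $|b_*'|\le C\varepsilon$. Cauchy–Schwarz gives $|b_*(0)|\le C\varepsilon r$. Hence
$$|b'|\le C_\tau\varepsilon,\qquad |b(t)|\le C_\tau\varepsilon|t|. \tag{5.10}$$

### 5.4. The barrier

**Lemma 8.** There are $\tau>0$ and functions $\Phi_1,\Phi_2\asymp G_x(h)^{\gamma/2}$ on $\Omega\times\mathbb R^n$, smooth for $h\ne0$, with the following property. Let $\Phi=\min(\Phi_1,\Phi_2)$. If $h\ne0$ and $\Phi(x,h)=\Phi_i(x,h)$, then for every unit vector $e$,
$$\mathcal I\big[\Phi_i(x+te,V(t))\big]\le-c\,G_x(h)^{\gamma/2}r^{-2s}.$$
Here $V$ is the translation if $i=1$ and the minimizing transport if $i=2$.

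*Proof.* Choose $\max(0,s-1+\gamma/2)<p<p'<s$.

We have $\psi(t)\le(\psi(0)+\psi'(0)t-c_0t^2)_+$. By (5.5), the root of this quadratic nearest to $0$ has size comparable to $r$. So (5.1) gives $\mathcal I(\psi^p)\le-c\psi(0)^pr^{-2s}$ on every chord.

Consider $\psi^pG^{\gamma/2}=\psi^{p-\gamma/2}U^{\gamma/2}$ under translation. By (5.5)–(5.7) and Lemma 7, applying $\mathcal I$ to it gives at most $C\psi(x)^pG_x(h)^{\gamma/2}r^{-2s}$. If $\chi$ is small, then so is $r$, and $C$ may be replaced by $-c$. If $\chi$ is not small, then $G_x(h)\le C|h|^2$. So for a small $\eta>0$, the function
$$\phi_1=\psi^p\big(|h|^\gamma+\eta\,G^{\gamma/2}\big)$$
satisfies $\mathcal I\phi_1\le-c\phi_1r^{-2s}$ under translation, on every chord. The first claim of Lemma 7 likewise gives $\mathcal I(G^{\gamma/2})\le CG^{\gamma/2}r^{-2s}$ under translation.

Now use the minimizing transport, with $\tau$ small. By (5.5), (5.6), (5.8) and Lemma 7, there is $\psi_0>0$ such that both $\Theta=G^{\gamma/2}$ and $\Theta=\psi^{p'}G^{\gamma/2}$ satisfy $\mathcal I\Theta\le-c\Theta(0)r^{-2s}$ whenever $\psi(x)\le\psi_0$.

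Put $\phi_2=K_1\psi^{p'}G^{\gamma/2}$, with $K_1$ so large that $\phi_2>\phi_1$ where $\psi\ge\psi_0$. Since $p'>p$, there is $\psi_1>0$ such that $\phi_2<\phi_1$ where $\psi\le\psi_1$. Define $\Phi_i=\phi_i+\eta'G^{\gamma/2}$.

Where $\Phi=\Phi_2$ we have $\psi\le\psi_0$, and the assertion follows. Where $\Phi=\Phi_1$ we have $\phi_1\ge\eta\psi_1^pG^{\gamma/2}$, and the assertion follows if $\eta'>0$ is small. ∎

### 5.5. Proof of Proposition 6

Let $v=u-g$, so that $|v|\le C\psi^s$. Suppose that
$$m=\sup_{x\in\Omega,\,h}\big(\delta v(x,h)-K\Phi(x,h)\big)>0 .$$
We derive a contradiction for large $K$. Constants below are independent of $K$.

If $|h|_x\ge1$, then $\delta v\le C\min(1,(\psi|h|_x)^s)\le CG^{\gamma/2}$. If $|h|_x\le1$, then $\delta v\le C\psi^s$. So $m$ is attained at some $x\in\Omega$ and $h\ne0$, with $\varepsilon=|h|_x\le CK^{-1/\gamma}$. Choose $i$ with $\Phi(x,h)=\Phi_i(x,h)$, and write $G=G_x(h)$.

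Let $Z$ be a test function that equals $m+K\Phi_i(\cdot,h)$ near $x$, equals $\delta v(\cdot,h)$ outside $B_{\tau d(x)/2}(x)$, and lies between these two functions in that ball. Apply (V2) to $\frac12(u(\cdot+h)+u(\cdot-h))$ and $u$, with test function $\frac12(Z+\delta g(\cdot,h))$. Since $f\in C^2$ and $g\in C_b^4$,
$$\sup_{|e|=1}\mathcal IZ(x,e)\ge-C|h|^2. \tag{5.11}$$

Fix $e$, take $V$ from Lemma 8, and write $z=x+te$. On $|t|>\tau r/2$, substitute $t\mapsto t\pm b(t)$ in the integrals of $v(x+te\pm h)-v(x\pm h)$. By (5.10), these maps are bi-Lipschitz bijections of that set. They multiply the kernel by $j_\pm=(1\pm b')(1\pm b/t)^{-1-2s}$, and
$$|j_\pm-1|\le C\varepsilon,\qquad |j_++j_--2|\le C\varepsilon^2 .$$
On $J$ we have $\delta v(z,V)\le m+K\Phi_i(z,V)$, with equality at $t=0$. So Lemma 8 gives
$$\mathcal IZ(x,e)\le-c\big(KG^{\gamma/2}+m\big)r^{-2s}+\mathcal E, \tag{5.12}$$
where
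$$\mathcal E=\int_{\mathbb R\setminus J}\frac{\delta v(z,V)}{|t|^{1+2s}}dt+\sum_\pm\int_{|t|>\tau r/2}(j_\pm-1)\frac{v(z\pm V)-v(x\pm h)}{|t|^{1+2s}}dt .$$
Note that $\varepsilon^{1+s}\psi(x)^s\le\varepsilon^\gamma\psi(x)^s\le CG^{\gamma/2}$.

*The error for $i=1$.* Only the first integral is present. Since $x\mp h/\varepsilon\in\overline\Omega$, concavity gives
$$\psi(z\pm h)\le(1+\varepsilon)\,\psi\Big(x+\frac{t}{1+\varepsilon}e\Big).$$
For $t\notin J$, the right side vanishes unless $t\in(1+\varepsilon)J$, and there it is at most $C\varepsilon L|t|$. Hence
$$\mathcal E\le C\varepsilon^{1+s}L^sr^{-s}\le CG^{\gamma/2}r^{-2s}.$$

*The error for $i=2$.* The first integral vanishes by (5.9). For the second we need a bound on first differences: for $z\in\Omega$, $V\in\mathbb R^n$ and $R\ge1$,
$$|v(z+V)-v(z)|\le C\Big[\frac{\psi(z)^s}{R}+\big(\psi(z)G_z(V)\big)^{s/2}+m+KR\,G_z(V)^{\gamma/2}\Big]. \tag{5.13}$$
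If $|V|_z\ge1/4$, this follows from $|v|\le C\psi^s$. Otherwise take the largest $j\ge0$ with $2^j\le\min(R,1/(4|V|_z))$. Iterate $j$ times the identity
$$v(y)-v(y+X)=\tfrac12\big(v(y)-v(y+2X)\big)+\tfrac12\delta v(y+X,X),$$
starting from $(y,X)=(z,V)$ and from $(z+V,-V)$. At all points used, $\psi$ and $G(V)$ are comparable to their values at $z$. Since $\delta v\le m+K\Phi$ and $\gamma<2$,
$$|v(z+V)-v(z)|\le C2^{-j}\psi(z)^s+m+CK2^jG_z(V)^{\gamma/2}.$$
Finally $2^{-j}\le C(R^{-1}+|V|_z^s)$, which proves (5.13).

Along the chord, $\psi(z)^s\le\psi(x)^s\omega(t)$, and $G_z(V)\le CG\le C\varepsilon^2\psi(x)$ by (5.6) and (5.8). Write
$$\sum_\pm(j_\pm-1)v(z\pm V)=\sum_\pm(j_\pm-1)\big(v(z\pm V)-v(z)\big)+(j_++j_--2)v(z),$$
and likewise at $(x,h)$. For $t\notin J$ the terms at $z$ vanish by (5.9). Apply (5.13) with $R=\max(1,\varepsilon^{1-\gamma})$, so that $\varepsilon/R\le\varepsilon^\gamma$. Integration gives
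$$\mathcal E\le C\big(G^{\gamma/2}+\varepsilon m+\varepsilon R\,KG^{\gamma/2}\big)r^{-2s}.$$

As $K\to\infty$, both $\varepsilon$ and $\varepsilon R=\max(\varepsilon,\varepsilon^{2-\gamma})$ tend to zero. So in either case, for large $K$, (5.12) gives $\mathcal IZ(x,e)\le-cK|h|^\gamma$ for every $e$. Since $0<|h|\le C$, this contradicts (5.11). Proposition 6 and Theorem 3 are proved. ∎
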